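\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Span}{Span}
\newcommand{\R}{\mathbb{R}}

\title[Willmore and Einstein focal submanifolds]{\textbf{Willmore and Einstein focal submanifolds in the unit sphere via polarization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Qian, Tang and Yan \cite{QTY}
on focal submanifolds of isoparametric hypersurfaces in spheres. The
Willmore property follows by differentiating one scalar identity. The
determination of the Einstein focal submanifolds for four principal
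curvatures follows from a parallelogram law between the Ricci tensors of
the two focal submanifolds, which forces $m_1=2m_2-2$ whenever $M_+$ is
Einstein.
\end{abstract}

\section{Introduction}

Let $M^d$ be a compact submanifold of the unit sphere $S^{d+p}$, with
second fundamental form $h$ and mean curvature $H$. One calls $M$ a
\emph{Willmore submanifold} if it is a critical point of the functional
$$W=\int_M\big(|h|^2-dH^2\big)^{\frac d2}\,dv.$$
Write $S_\xi$ for the shape operator of a normal vector $\xi$, and put
$S_a=S_{\xi_a}$ for an orthonormal normal basis $\xi_1,\dots,\xi_p$. If $M$
is minimal, the Gauss equation gives
\begin{equation}\label{gauss}
\Ric=(d-1)I-\sum_aS_a^2.
\end{equation}
If moreover $|h|^2$ is a positive constant, the Euler--Lagrange equation of
$W$ (\cite{GLW}, \cite{PW}) says that $M$ is Willmore if and only if
$\Tr(\Ric\, S_\xi)=0$ for all $\xi$, that is,
\begin{equation}\label{crit}
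\sum_a\Tr(S_a^2S_\xi)=0\quad\text{for every normal vector }\xi.
\end{equation}

Extending \cite{TY}, Qian, Tang and Yan \cite{QTY} proved the case $g=4$ of
the following theorem. The case $g=6$ is due to Xie \cite{Xie}, and the case
$g=3$ follows from Cartan's classification.

\begin{thm}\label{thm1}
{\itshape If an isoparametric hypersurface of a unit sphere has $g\geq3$
distinct principal curvatures, then its two focal submanifolds are Willmore.}
\end{thm}

\begin{rem}
The proof in \cite{QTY} uses moving frames and a normal form from
\cite{CCJ}. The shortest earlier proof we know is Xie's. For $g=4$ he
polarizes the operator identity $S_\xi^3=|\xi|^2S_\xi$ and then takes
traces. For $g=6$ he uses the classification and Miyaoka's explicit
matrices. The idea of polarizing is thus his, but we apply it to the scalar
identity $\Tr S_\xi^3=0$. This needs no operator identity and no values of
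the principal curvatures, and it treats all $g$ at once. A related
observation is that of Simanca \cite{Sim}: austere hypersurfaces of space
forms are critical for $\int|h|^2$.
\end{rem}

From here on, unless stated otherwise, $g=4$. By M\"unzner \cite{Mun}, an
isoparametric hypersurface of $S^{n+1}$ with multiplicities $(m_1,m_2)$,
$n=2(m_1+m_2)$, is a level set of a homogeneous quartic $F$ on $\R^{n+2}$
with
\begin{equation}\label{CM}
|\nabla F|^2=16|x|^6,\qquad \Delta F=8(m_2-m_1)|x|^2.
\end{equation}
On the sphere $|F|\leq1$, and the focal submanifolds
$M_\pm=F^{-1}(\pm1)\cap S^{n+1}$ have codimensions $m_1+1$ and $m_2+1$.
Replacing $F$ by $-F$ interchanges $M_+$ with $M_-$ and $m_1$ with $m_2$.

Most examples come from Clifford systems. Let $P_0,\dots,P_m$ be symmetric
matrices on $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}I$, where $m\geq1$ and
$l\geq m+2$. Ferus, Karcher and M\"unzner \cite{FKM} showed that
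\begin{equation}\label{FKM}
F(x)=|x|^4-2\sum_{i=0}^m\langle P_ix,x\rangle^2
\end{equation}
satisfies (\ref{CM}) with $(m_1,m_2)=(m,l-m-1)$. These families are said to
be of \emph{FKM-type}.

Since minimal Einstein submanifolds satisfy (\ref{crit}), one asks which
focal submanifolds are Einstein. The answer is the second theorem of
\cite{QTY}.

\begin{thm}\label{thm2}
{\itshape Let $g=4$.
\begin{itemize}
\item[(i)] For FKM-type, $M_-$ is never Einstein. The submanifold $M_+$ is
Einstein exactly for the homogeneous family with $(m_1,m_2)=(4,3)$, where it
is diffeomorphic to $Sp(2)$.
\item[(ii)] For $(m_1,m_2)=(2,2)$, the focal submanifold
$\widetilde G_2(\R^5)$ is Einstein and the focal submanifold
$\mathbb{C}P^3$ is not.
\item[(iii)] For $(m_1,m_2)=(4,5)$, neither focal submanifold is Einstein.
\end{itemize}}
\end{thm}

We deduce it from one general statement, whose proof uses no
classification. Recall that a point satisfies \emph{condition (A)} of Ozeki
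and Takeuchi \cite{OT} if all the $S_\xi$, $\xi\neq0$, have the same kernel
there.

\begin{thm}\label{thm3}
{\itshape Let $g=4$ and suppose that $M_+$ is Einstein. Then $m_1=2m_2-2$.
Moreover, $M_-$ satisfies condition (A) everywhere and is not Einstein. The
same holds with $M_+,m_1$ and $M_-,m_2$ interchanged.}
\end{thm}

\begin{rem}
(1) Most of our simplification lies here. In \cite{QTY}, an estimate from
\cite{TY} leaves seven pairs of multiplicities of FKM-type, which are
examined in turn. Then the Cartan--M\"unzner polynomial is expanded in
coordinates on each of the four focal submanifolds in (ii) and (iii).
Theorem \ref{thm3} leaves only the pair $(4,3)$ of FKM-type and removes all
four expansions.

(2) The pair $(7,8)$, left open in \cite{QTY}, was later covered by Chi's
classification \cite{Chi}; see \cite{GTY}. Theorem \ref{thm3} excludes it
directly. The number $2m_2-m_1-2$ already occurs in curvature inequalities
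of Li and Zhang \cite{LZ} and of Ge, Tang and Yan \cite{GTY}. We have not
found Lemma \ref{par} below, or a direct proof of Theorem \ref{thm3}, in the
literature.
\end{rem}

\section{Isoparametric foliations}

\subsection{Preliminaries}
Let $T_x$ and $N_x$ be the tangent space and the normal space, in the sphere,
of a focal submanifold at $x$. Besides (\ref{CM}), we use two basic facts
from \cite{Mun} (see also \cite[Chapter 3]{CR}).

\begin{itemize}
\item[(M1)] For any $g$, the shape operators of all unit normal vectors of a
focal submanifold have the same eigenvalues $\cot(j\pi/g)$, $0<j<g$, with the
same multiplicities. For $g=4$ the eigenvalues $1,0,-1$ have multiplicities
$m_2,m_1,m_2$ on $M_+$, and $m_1,m_2,m_1$ on $M_-$.
\item[(M2)] For $g=4$, if $x\in M_\pm$ and $\xi\in N_x$ is a unit vector, then
$F(x\cos t+\xi\sin t)=\pm\cos4t$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm1}}
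By (M1), $|h|^2=\sum_a\Tr S_a^2$ is a positive constant, and $S_\xi$ has the
same eigenvalues as $S_{-\xi}=-S_\xi$. Hence $\Tr S_\xi=\Tr S_\xi^3=0$ for
every normal vector $\xi$. So the focal submanifold is minimal, and
$$0=\frac{d}{dt}\Big|_{t=0}\Tr\big(S_{\xi_a+t\xi}^3\big)=3\Tr(S_a^2S_\xi).$$
Every term of (\ref{crit}) therefore vanishes. \hfill$\Box$

\subsection{A parallelogram law for the Ricci tensors}
Let $g=4$. Fix $x\in M_+$ and a unit vector $\xi\in N_x$, and set
$$z_j=x\cos\tfrac{j\pi}4+\xi\sin\tfrac{j\pi}4\qquad(j=0,1,2,3).$$
By (M2), $z_0=x$ and $z_2=\xi$ lie in $M_+$, while $z_1$ and $z_3$ lie in
$M_-$. The orthogonal complement of $\Span\{x,\xi\}$ is the orthogonal sum of
$$E_0=N_x\cap\xi^\perp,\quad E_1=\Ker(S_\xi-I),\quad E_2=\Ker S_\xi,\quad
E_3=\Ker(S_\xi+I).$$
With indices modulo $4$, we have the standard relations
\begin{equation}\label{TN}
T_{z_j}=\bigoplus_{i\neq j}E_i,\qquad N_{z_j}=\R z_{j+2}\oplus E_j.
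\end{equation}
For $j=0$ this is the definition. For $j\neq0$, regard $z_j$ as a function of
$(x,\xi)$ on the unit normal bundle. Its differential has image
$E_0\oplus\mathrm{Im}\big(S_\xi-\cot\frac{j\pi}4\,I\big)=\bigoplus_{i\neq j}E_i$,
which has the dimension of the focal submanifold through $z_j$.

The case $j=2$ of (\ref{TN}), applied to $F$ and to $-F$, shows that on either
focal submanifold a unit normal $\zeta$ at $z$ is a point of the same
submanifold, with
\begin{equation}\label{dual}
N_\zeta=\R z\oplus\Ker S_\zeta\qquad\text{(orthogonal sum)}.
\end{equation}

Now let $z$ be a point of a focal submanifold of dimension $d$ and
codimension $p$, and let $\xi_1,\dots,\xi_p$ be an orthonormal basis of $N_z$.
Define two symmetric operators on $\R^{n+2}$:
\begin{align*}
\Pi_z&=\text{the orthogonal projection onto }N_z,\\
K_z&=\text{the sum over $a$ of the orthogonal projections onto }\Ker S_a.
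\end{align*}
Then $K_z$ is positive semidefinite and vanishes on $T_z^\perp$. On $T_z$ it
equals $pI-\sum_aS_a^2$ by (M1), so it does not depend on the basis, and
(\ref{gauss}) becomes $\Ric=(d-1-p)I+K_z$. Since $\Tr K_z=p(p-1)$, the
submanifold is Einstein if and only if
\begin{equation}\label{einstein}
K_z=\lambda I\ \text{ on }T_z\text{ for all }z,\qquad
\text{where }\lambda=\frac{p(p-1)}d>0.
\end{equation}

\begin{lem}\label{par}
{\itshape With the notation above,
$$K_{z_1}+K_{z_3}-K_{z_0}-K_{z_2}=
\begin{cases}(m_2-m_1-1)I&\text{on }E_0\oplus E_2,\\
(m_2-m_1+1)I&\text{on }E_1\oplus E_3.\end{cases}$$}
\end{lem}

\begin{proof}
The entries of the Hessian $\nabla^2F(z)$ are quadratic forms in $z$. Hence
there is a linear map $L$ of the space of symmetric matrices to itself with
$L(zz^t)=\frac1{16}\nabla^2F(z)$ for all $z\in\R^{n+2}$. Summing over an
orthonormal basis and using (\ref{CM}), we get
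$$L(I)=\tfrac1{32}\nabla^2(\Delta F)=\tfrac12(m_2-m_1)I.$$

Let $z\in M_\varepsilon$, $\varepsilon=\pm1$. Along $M_\varepsilon$ we have
$\nabla F(z)=4\varepsilon z$, so $\nabla^2F(z)$ acts as $4\varepsilon$ on
$T_z$, and by homogeneity as $12\varepsilon$ on $\R z$. It therefore preserves
$N_z$. It acts there as $-12\varepsilon$, because (M2) gives
$F(z+t\zeta)=\varepsilon(1-6t^2+t^4)$ for unit $\zeta\in N_z$. (These
eigenspaces form the Peirce decomposition used in \cite{DN}.) Thus
\begin{equation}\label{L}
L(zz^t)=\varepsilon\big(\tfrac14I+\tfrac12zz^t-\Pi_z\big).
\end{equation}

We apply $L$ a second time. We have $\Pi_z=\sum_a\xi_a\xi_a^t$, and each
$\xi_a$ lies in $M_\varepsilon$, so (\ref{L}) holds at $\xi_a$ too. By
(\ref{dual}), $\sum_a\Pi_{\xi_a}=p\,zz^t+K_z$. Hence
$$L(\Pi_z)=\varepsilon\big(\tfrac p4I+\tfrac12\Pi_z-p\,zz^t-K_z\big),$$
and therefore
$$L^2(zz^t)=K_z-\Pi_z+\big(p+\tfrac14\big)zz^t+c_\varepsilon I,\qquad
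c_\varepsilon=\tfrac18\big(\varepsilon(m_2-m_1)+1-2p\big).$$
As $p=m_1+1$ on $M_+$ and $p=m_2+1$ on $M_-$, we have $2(c_+-c_-)=m_2-m_1$.

Finally, apply $L^2$ to the identity
$z_1z_1^t+z_3z_3^t=z_0z_0^t+z_2z_2^t$. On $\Span\{x,\xi\}^\perp$ this gives
$$K_{z_1}+K_{z_3}-K_{z_0}-K_{z_2}
=(m_2-m_1)I+\Pi_{z_1}+\Pi_{z_3}-\Pi_{z_0}-\Pi_{z_2}.$$
By (\ref{TN}), $\Pi_{z_j}$ restricts there to the projection onto $E_j$, and
the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Suppose that $M_+$ is Einstein, so that (\ref{einstein}) holds with
$\lambda=m_1(m_1+1)/(m_1+2m_2)$. By (\ref{TN}), $K_{z_0}+K_{z_2}$ acts as
$\lambda$ on $E_0\oplus E_2$ and as $2\lambda$ on $E_1\oplus E_3$. Lemma
\ref{par} then gives
\begin{equation}\label{ab}
K_{z_1}+K_{z_3}=
\begin{cases}\alpha I&\text{on }E_0\oplus E_2,\\
\beta I&\text{on }E_1\oplus E_3,\end{cases}
\end{equation}
where
$$\alpha=\lambda+m_2-m_1-1,\qquad \beta=\alpha+\lambda+2>\alpha.$$

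Since $E_3\subset N_{z_3}$, the operator $K_{z_3}$ vanishes on $E_3$. So
$K_{z_1}=\beta I$ on $E_3$. By (\ref{TN}) and (\ref{dual}), $E_3$ is the
kernel of the shape operator of $M_-$ at $z_1$ in the direction $z_3$. Every
point $y\in M_-$ with a unit normal $\eta$ occurs as such a pair $(z_1,z_3)$.
Indeed, take $x=(y-\eta)/\sqrt2$ and $\xi=(y+\eta)/\sqrt2$; then $x\in M_+$
and $\xi\in N_x$ by (M2) and (\ref{TN}) for $-F$. Hence $K_y=\beta I$ on every
$\Ker S_\eta$. The image of $K_y$ lies in the sum of these kernels, so
$$K_y^2=\beta K_y\qquad\text{for all }y\in M_-.$$

The symmetric operator $K_{z_1}$ preserves $T_{z_1}=E_0\oplus E_2\oplus E_3$
and $E_3$, so it preserves $E_0\oplus E_2$. Its eigenvalues there belong to
$\{0,\beta\}$. They are also at most $\alpha<\beta$, by (\ref{ab}) and
$K_{z_3}\geq0$. Thus $K_{z_1}$ vanishes on $E_0\oplus E_2$. By
(\ref{einstein}), $M_-$ is not Einstein. By the definition of $K_{z_1}$, the
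kernel of every nonzero shape operator at $z_1$ lies in $E_3$, and so equals
$E_3$ for reasons of dimension. This is condition (A) at the arbitrary point
$z_1$.

In the same way $K_{z_3}$ vanishes on $E_0\oplus E_2$, so $\alpha=0$. This
means
$$m_1(m_1+1)=(m_1-m_2+1)(m_1+2m_2),$$
which simplifies to $m_1=2m_2-2$. The last assertion of the theorem follows
on replacing $F$ by $-F$. \hfill$\Box$

\section{Focal submanifolds of FKM-type}

This section proves (i) of Theorem \ref{thm2}. The descriptions of $M_\pm$
used here come from \cite{FKM}. Section 3.1 and the end of Section 3.2 are
shortened forms of arguments in \cite{QTY}.

\subsection{$M_-$ of FKM-type}
Let $P=\sum_ia_iP_i$ with $\sum_ia_i^2=1$. Then $P$ is a symmetric involution
whose eigenspaces $E_\pm(P)$ have dimension $l$. For a unit vector $z$ in
either of them, $\sum_i\langle P_iz,z\rangle^2\geq\langle Pz,z\rangle^2=1$, so
$F(z)=-1$. Thus $M_-$ contains the unit spheres of both eigenspaces, and its
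normal space at a point of one eigenspace lies in the other.

Given $y\in M_-$, take $a_i=\langle P_iy,y\rangle$. Then
$\langle Py,y\rangle=1$, so $y\in E_+(P)$. Every unit normal $\eta$ at $y$
lies in $E_-(P)$, and (\ref{dual}) gives
$\Ker S_\eta\subset E_+(P)\cap y^\perp$. Hence
$$\operatorname{rank}K_y\leq l-1<l+m-1=\dim M_-,$$
and $M_-$ is not Einstein by (\ref{einstein}). \hfill$\Box$

\subsection{$M_+$ of FKM-type}
If $M_+$ is Einstein, Theorem \ref{thm3} shows that $m$ is even and
$l=\frac32m+2$. On the other hand, $l$ is a multiple of the dimension
$\delta(m)$ of an irreducible module of the Clifford algebra $C_{m-1}$. For
$m=2,4,6,8$ we have $\delta(m)=2,4,8,8$, and $\delta(m+8)=16\delta(m)$ (see
\cite{FKM}). The corresponding values of $l$ are $5,8,11,14$, and
$\delta(m)>\frac32m+2$ for even $m\geq10$. So only $m=4$, $l=8$ is possible,
that is, $(m_1,m_2)=(4,3)$.

In this case $\dim M_+=10$. The submanifold $M_+$ is defined by the equations
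$\langle P_ix,x\rangle=0$, so the vectors $P_ix$ form an orthonormal basis of
$N_x$. Applying this at the point $P_ix$, we see from (\ref{dual}) that
$\{P_jP_ix\}_{j\neq i}$ is an orthonormal basis of $\Ker S_{P_ix}$. Therefore
\begin{equation}\label{ten}
K_x=2\sum_{0\leq i<j\leq4}(P_iP_jx)(P_iP_jx)^t.
\end{equation}
The product $Q=P_0P_1P_2P_3P_4$ is a symmetric involution commuting with
every $P_i$. There are two cases.

\smallskip
1) $Q=\pm I$. Two of the ten unit vectors in (\ref{ten}) with a common index
are orthogonal, as we have just seen. For two with no common index, the inner
product is $\pm\langle P_kx,x\rangle=0$, where $k$ is the remaining index.
Hence $K_x=2I$ on $T_x$, and $M_+$ is Einstein. By \cite{FKM}, this is the
homogeneous one of the two families with multiplicities $(4,3)$. In the model
$\R^{16}=\mathbb H^2\oplus\mathbb H^2$, its $M_+$ consists of the pairs of
quaternionically orthogonal vectors of length $1/\sqrt2$, and so is
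diffeomorphic to $Sp(2)$.

\smallskip
2) $Q\neq\pm I$. Both eigenspaces of $Q$ are nonzero and invariant under the
$P_i$. As $P_1$ anticommutes with $P_0$, both signs occur as eigenvalues of
$P_0$ on each of them. Choose unit vectors $u,v$ with
$$Qu=P_0u=u,\qquad Qv=P_0v=-v,$$
and put $x=(u+v)/\sqrt2$. Then
$2\langle P_ix,x\rangle=\langle P_iu,u\rangle+\langle P_iv,v\rangle$. This is
$1-1$ for $i=0$. For $i\geq1$ both terms vanish, since $P_i$ interchanges the
eigenspaces of $P_0$. So $x\in M_+$. Moreover $P_1P_2P_3P_4x=P_0Qx=x$, whence
$P_3P_4x=-P_1P_2x$. Thus $K_x$ has rank at most $9$, and $M_+$ is not
Einstein. \hfill$\Box$

\section{Homogeneous isoparametric hypersurfaces}

It remains to prove (ii) and (iii) of Theorem \ref{thm2}.

\subsection{Multiplicities $(2,2)$}
By \cite{OT}, this family is unique, and consists of the orbits of the adjoint
action of $SO(5)$ on the unit sphere of $\mathfrak{so}(5)=\Lambda^2\R^5$. The
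focal submanifolds are the orbits of $e_1\wedge e_2$ and
$(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2$, namely
$$\widetilde G_2(\R^5)=SO(5)/(SO(2)\times SO(3))\quad\text{and}\quad
\mathbb CP^3=SO(5)/U(2).$$
The isotropy representation $\R^2\otimes\R^3$ of the first is irreducible, so
its Ricci operator is a multiple of the identity. By Theorem \ref{thm3}, the
second is then not Einstein. \hfill$\Box$

\subsection{Multiplicities $(4,5)$}
Here neither $m_1=2m_2-2$ nor $m_2=2m_1-2$ holds, so neither focal submanifold
is Einstein, by Theorem \ref{thm3}. The same reason applies to the
multiplicities $(7,8)$. This completes the proof of Theorem \ref{thm2}.
\hfill$\Box$

\end{document}
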